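\documentclass[12pt]{amsart}
\usepackage{amssymb}
\title[The no-strings rule and multiple mixing]{The No-Strings Rule and Multiple Mixing in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}
\begin{abstract}
The no-strings rule of Bravyi and Haah says that a charged cluster of defects of width $w$ in a stabilizer code cannot be moved further than a constant times $w$. It has been verified for particular codes. We prove that it is decidable for all translation-invariant Pauli stabilizer codes, and that it holds as soon as no nonzero charge is fixed by a nonzero translation. More generally, we show that every relation among $r$ clusters of width $w$ lies within distance $O(w)$ of a relation among clusters of bounded width. It follows that an abelian group shift which is mixing of order $r$ is exponentially mixing of order $r$. The proof is a Frobenius descent with linear control of heights.
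\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $R=\Z[x_1^{\pm1},\dots,x_d^{\pm1}]$. For $a\in\Z^d$ we write $x^a$ for the corresponding monomial and $|a|$ for the maximum norm. For an integer $w\geq0$, let $R(w)$ be the additive group generated by the $x^a$ with $|a|\leq w$. A {\it charge module\/} is a nonzero $R$-module $M$ which is annihilated by a positive integer, together with generators $e_1,\dots,e_m$. The elements of the finite group
$$
M(w)=R(w)e_1+\cdots+R(w)e_m
$$
are called {\it clusters of width $w$}.

\begin{definition}
For $r\geq2$, let $\cZ_r(w)$ be the set of all $\ba=(a_1,\dots,a_r)\in(\Z^d)^r$ for which there is a relation
\begin{equation}\label{eqrel}
x^{a_1}u_1+\cdots+x^{a_r}u_r=0
\end{equation}
with $u_1,\dots,u_r\in M(w)$ not all zero. Put
$$
\gap(\ba)=\min_{i\neq j}|a_i-a_j|,\qquad
g_r(w)=\sup\{\gap(\ba)\mid \ba\in\cZ_r(w)\}.
$$
We call $M$ {\it mixing of order $r$\/} if $g_r(w)$ is finite for every $w$. We say that $M$ obeys the {\it no-strings rule\/} if there is a constant $C$ with $g_2(w)\leq Cw$ for all $w\geq1$.
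\end{definition}

The first notion comes from ergodic theory. It says that the action of $\Z^d$ on the compact dual group of $M$ is mixing of order $r$ (see \cite{Schmidt}). The second comes from quantum error correction, where $M$ is the cokernel of the syndrome map of a translation-invariant stabilizer code (see \cite{Haah2}). Both interpretations are recalled in Section~\ref{secappl}.

Haah found the first three-dimensional topological codes without strings \cite{Haah1}. Bravyi and Haah formulated the no-strings rule and showed that it forces a logarithmic energy barrier in a topological code \cite{BH}. Their argument uses the linear growth of $g_2$, and not just its finiteness. The rule was verified by special arguments for some cubic codes \cite{Haah1} and for some of their qudit analogs \cite{Kim}. Yoshida gave an algebraic criterion for the absence of string operators in his fractal codes \cite{Yoshida}. Dua, Kim, Cheng and Williamson developed tests for sorting three-dimensional codes according to their string operators \cite{DKCW}. A search through finitely many widths and lengths does not establish the rule, however, and we know of no earlier procedure which decides it for an arbitrary code. Our first result provides one.

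\begin{theorem}\label{thmstrings}
For a charge module $M$ the following are equivalent.
\begin{enumerate}
\item $M$ obeys the no-strings rule.
\item $M$ is mixing of order $2$.
\item If $x^au=u$ with $u\in M$ and $a\neq0$, then $u=0$.
\item No associated prime of $M$ contains $x^a-1$ for any $a\neq0$.
\end{enumerate}
There is an algorithm which, given a finite presentation of $M$, decides whether these conditions hold. If they do, it computes a constant $C$ with $g_2(w)\leq Cw$ for all $w\geq1$.
\end{theorem}

The equivalence of (b), (c) and (d) is classical (see \cite[\S6]{Schmidt}). The point of the theorem is that they imply (a). For two clusters this needs only heights and some commutative algebra. With three or more clusters the Frobenius map interferes.

\begin{example}[Ledrappier \cite{Led}]
Let $M=\F_2[x^{\pm1},y^{\pm1}]/(1+x+y)$, with generator $1$. This module satisfies (d). But $1+x^{2^k}+y^{2^k}=0$ in $M$ for every $k$, so $g_3(0)=\infty$.
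\end{example}

Masser proved that a failure of higher order mixing is always witnessed by the dilates of a single shape \cite{Masser}. Derksen and Masser showed how to compute the order of mixing of $R/\fp$ for a prime ideal $\fp$ \cite{DM3}. For {\it fixed\/} coefficients, the solutions of (\ref{eqrel}) were described in \cite{AB,DM1} in the case of fields, and more recently in the case of modules (see \cite{DS}). We are concerned with the dependence on the coefficients. It turns out to be linear for every $r$.

\begin{theorem}\label{thmmixing}
For every charge module $M$ there is a computable constant $A$ with the following property. If $r\geq2$ and $M$ is mixing of order $r$, then
$$
g_r(w)\leq A^rw\qquad\text{for all }w\geq1.
$$
\end{theorem}

The next theorem needs no mixing hypothesis. Distances in $(\Z^d)^r$ are taken in the maximum norm.

\begin{theorem}\label{thmmain}
For every charge module $M$ there are constants $w_0$ and $A$ such that, for all $r\geq2$ and $w\geq1$, every point of $\cZ_r(w)$ is within distance $A^rw$ of $\cZ_r(w_0)$.
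\end{theorem}

In the other direction, for $w\geq w_0$ every point within distance $w-w_0$ of $\cZ_r(w_0)$ belongs to $\cZ_r(w)$, because the displacements can be absorbed into the $u_i$. So one set determines all the sets $\cZ_r(w)$, up to a constant factor in $w$.

As an application we obtain a rate of multiple mixing.

\begin{corollary}\label{corexp}
Let $X$ be a closed shift-invariant subgroup of $F^{\Z^d}$, where $F$ is a finite abelian group. If $X$ is mixing of order $r$ for Haar measure, then it is exponentially mixing of order $r$ for H\"older functions.
\end{corollary}

Proposition~\ref{propcorr} gives the precise estimate, together with a version for group shifts which are not mixing of order $r$. Miles and Ward used valuations to obtain uniform rates of two-fold mixing for algebraic actions of entropy rank one \cite{MW}. For commuting automorphisms of nilmanifolds, exponential mixing of all orders was proved by B\'enard and Varj\'u \cite{BV}.

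Our proof passes from $M$ to the residue fields of its associated primes. There we take $p$-th roots of a relation for as long as possible, and then shorten it by differentiating. This descent is not new: see Voloch \cite{Voloch}, Masser \cite{Masser} and Derksen and Masser \cite{DM1}. What we add is a comparison of its depth with the height $w$ of the coefficients. Suppose that we have taken $q$-th roots. If $q$ is at most a constant times $w$, the shorter relation again has height $O(w)$. If $q$ is larger, the ratios of the coefficients are forced to be roots of monomials.

\section{Preliminaries}\label{secprel}
In this section and in Section~\ref{secdescent} we fix a prime ideal $\fp$ of $R$ which contains a prime number $p$. Let $K$ be the field of fractions of $R/\fp$. We keep the notation $x^a$ for the image of a monomial in $K$, and define
$$
G=\{x^a\mid a\in\Z^d\},\qquad
\Gamma=\{f\in K^\times\mid f^n\in G\text{ for some }n\geq1\}.
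$$

Let $V$ be the normalization of the closure of $\operatorname{Spec}(R/\fp)$ in ${\mathbb P}^d_{\F_p}$. Each prime divisor $D$ of $V$ has a discrete valuation $v_D$ and a degree $\deg D\geq1$ with respect to the pullback of the hyperplane class. Principal divisors have degree zero. The {\it height\/} $h(f)$ of $f\in K^\times$ is the degree of its divisor of poles, and we set $h(0)=0$. For $f,g\in K^\times$ and $n\in\Z$ we have
$$
h(f+g)\leq h(f)+h(g),\qquad h(fg)\leq h(f)+h(g),\qquad h(f^n)=|n|h(f),
$$
and
\begin{equation}\label{eqheight}
|v_D(f)|\leq h(f),\qquad \sum_D|v_D(f)|\deg D=2h(f).
\end{equation}
The elements of height zero form a finite field $k$, and $k^\times\subseteq\Gamma$. We allow the case $K=k$, in which there are no divisors and $h$ vanishes identically.

Let $S$ be the finite set of prime divisors at which some $x_i$ has a zero or a pole. Then $a\mapsto\dv(x^a)$ is a homomorphism $\Z^d\to\Z^S$. We call its image $L$.

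\begin{lemma}\label{lemgamma}
\mbox{}
\begin{enumerate}
\item There are a finite set $\Omega\subseteq\Gamma$ and a constant $c_0$ such that every $\delta\in\Gamma$ can be written as $\delta=\rho x^b$ with $\rho\in\Omega$ and $|b|\leq c_0(1+h(\delta))$.
\item The ideal $\fp$ contains no $x^a-1$ with $a\neq0$ if and only if $L$ has rank $d$. In that case there is a $\kappa>0$ with $h(x^a)\geq\kappa|a|$ for all $a\in\Z^d$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Since $L$ is free, the map $\Z^d\to L$ has a linear section $s$. The group $\dv(\Gamma)$ lies in $\Q L\cap\Z^S$, in which $L$ has finite index. The kernel of $\dv$ is the finite group $k^\times$. Hence $\{x^{s(l)}\mid l\in L\}$ has finite index in $\Gamma$. Let $\Omega$ be a set of coset representatives. If $\delta=\rho x^{s(l)}$ with $\rho\in\Omega$, then $l=\dv\delta-\dv\rho$, and the bound on $b=s(l)$ follows from (\ref{eqheight}).

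(b) The divisor of $x^a$ vanishes exactly when $x^a$ is a root of unity in $K$. This proves the first statement. If $L$ has rank $d$, then by (\ref{eqheight}) the function $a\mapsto h(x^a)$ is the restriction of a norm on ${\mathbb R}^d$. This proves the second.
\end{proof}

Choose a separating transcendence basis of $K$ over $\F_p$, and let $\partial_1,\dots,\partial_e$ be the corresponding partial derivatives. Their common kernel is the field of $p$-th powers in $K$.

\begin{lemma}\label{lemlog}
There is an effective divisor $E$ on $V$ such that
$$
h(\partial_jf/f)\leq\deg E+\sum_{v_D(f)\neq0}\deg D
$$
for all $f\in K^\times$ and all $j$.
\end{lemma}
\begin{proof}
Cover $V$ by finitely many affine open sets, and choose finitely many generators $y$ of the coordinate ring of each. Let $E=\sum n_DD$ be the sum of the polar divisors of all the elements $\partial_jy$. By the product and quotient rules, $v_D(g)\geq0$ implies $v_D(\partial_jg)\geq-n_D$.

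Write $f=\pi^ng$, where $v_D(\pi)=1$ and $v_D(g)=0$. Then
$$
\frac{\partial_jf}{f}=n\frac{\partial_j\pi}{\pi}+\frac{\partial_jg}{g}.
$$
The pole of this function at $D$ has order at most $n_D+1$, and at most $n_D$ if $n=0$.
\end{proof}

\section{Examples}
All cyclic modules in this section are taken with generator $1$.

\begin{example}
No bound better than linear is possible in Theorem~\ref{thmmixing}. Let $u\in M(0)$ be nonzero and let $|b|=w$. The relation
$$
x^{2b}(x^{-b}u)-x^bu=0
$$
shows that $g_2(w)\geq2w$. By adding distant clusters equal to zero we see that
\begin{equation}\label{eqmonotone}
g_s(w)\leq g_r(w)\qquad\text{for }2\leq s\leq r.
\end{equation}
So $g_r(w)\geq2w$ for every $r$.
\end{example}

\begin{example}
The charge module of Haah's cubic code is the direct sum of
$$
M=\F_2[x^{\pm1},y^{\pm1},z^{\pm1}]/(1+x+y+z,\ 1+xy+yz+zx)
$$
and the module obtained from it by inverting the variables \cite{Haah2}. Eliminate $z$ and put $X=x+1$, $Y=y+1$. The remaining equation is $X^2+XY+Y^2=0$, which is irreducible over $\F_2$. So $M$ is a domain. Its field of fractions is $\F_4(t)$, with
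$$
x=1+t,\qquad y=1+\omega t,\qquad z=1+\omega^2t,
$$
where $\omega$ is a primitive cube root of unity. These three functions vanish at different points, so $L$ has rank $3$. Theorem~\ref{thmstrings} recovers the known fact that this code obeys the no-strings rule.
\end{example}

\begin{example}
Let $f,g\in\F_p[x]$ be nonzero. The codes in \cite{Yoshida} are built in the same way from the domain
$$
M=\F_p[x^{\pm1},y^{\pm1},z^{\pm1}]/(y-f(x),\ z-g(x)).
$$
It obeys the no-strings rule if and only if $x$, $f$ and $g$ are multiplicatively independent in $\F_p(x)$.
\end{example}

\begin{example}
Embedded primes cannot be ignored in Theorem~\ref{thmstrings}(d). Let $f=1+x+y+z$ and
$$
M=\F_2[x^{\pm1},y^{\pm1},z^{\pm1}]/(f^2,\ (z-1)f).
$$
The only minimal prime is generated by $f$, and $x,y,z$ are multiplicatively independent modulo this prime. But the class of $f$ in $M$ is nonzero and is fixed by $z$.
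\end{example}

\begin{example}
This example shows why $\Gamma$ appears in place of $G$. Take $x=t^3$ and $y=(1+t)^3$ in $\F_2(t)$, and let $M=\F_2[x^{\pm1},y^{\pm1}]\subseteq\F_2(t)$. The elements
$$
t=\frac{1+y}{x+y},\qquad 1+t=\frac{1+x}{x+y}
$$
lie in $\Gamma$ but not in $G$. For $j=(4^n-1)/3$, the identity $t^{4^n}+(1+t)^{4^n}+1=0$ gives the relation
$$
x^j(1+y)+y^j(1+x)+(x+y)=0
$$
among three clusters of width $1$.
\end{example}

\section{Frobenius descent with small coefficients}\label{secdescent}
The following lemma contains the two alternatives of the descent. Neither of its estimates involves the height of $g$.

\begin{lemma}\label{lemdichotomy}
There are constants $c_1\geq0$ and $c_2\geq1$ with the following property. Let $q$ be a power of $p$, possibly $1$, and suppose that
$$
ug=f^q\qquad\text{with }u,f\in K^\times,\ g\in G.
$$
\begin{enumerate}
\item For every $j$ we have $h\big((\partial_jf/f)^q\big)\leq c_1q+2h(u)$.
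\item If $q>c_2h(u)$, then $u\in\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $D\notin S$ we have
\begin{equation}\label{eqoutside}
v_D(u)=q\,v_D(f).
\end{equation}

(a) By (\ref{eqoutside}) and (\ref{eqheight}), the prime divisors outside $S$ at which $f$ has a zero or a pole have total degree at most $2h(u)/q$. Put $c_1=\deg E+\sum_{D\in S}\deg D$. Lemma~\ref{lemlog} gives
$$
h(\partial_jf/f)\leq c_1+2h(u)/q,
$$
and we multiply this by $q$.

(b) Choose finitely many linear forms $\ell$ on $\Q^S$, with integer coefficients, whose common kernel is $\Q L$. Let $c_2\geq1$ be at least the sum of the absolute values of the coefficients of each $\ell$.

Suppose that $q>c_2h(u)$. For $D\notin S$ the integer $v_D(u)$ is divisible by $q$ and has absolute value at most $h(u)<q$, so it is zero. Thus $\dv u$ and $\dv f$ lie in $\Z^S$. Since $\ell(\dv g)=0$, we get
$$
\ell(\dv u)=q\,\ell(\dv f),\qquad |\ell(\dv u)|\leq c_2h(u)<q.
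$$
So $\ell(\dv u)=0$ for each $\ell$, which means that $\dv u\in\Q L$. Hence a positive power of $u$ lies in $k^\times G$. Because $k^\times$ is finite, $u\in\Gamma$.
\end{proof}

\begin{proposition}\label{propfield}
Put $B=2c_1c_2+5$. Let $w\geq1$ be real and let $r\geq2$. Suppose that
$$
u_1g_1+\cdots+u_rg_r=0,
$$
where $g_i\in G$, $u_i\in K^\times$ and $h(u_i)\leq w$ for all $i$. Then there are a set $I\subseteq\{1,\dots,r\}$ with at least two elements, and elements $\delta_i\in\Gamma$ for $i\in I$, such that
$$
\sum_{i\in I}\delta_ig_i=0,\qquad h(\delta_i)\leq2B^{r-2}w.
$$
\end{proposition}
\begin{proof}
We argue by induction on $r$. Put
$$
v_i=\frac{u_i}{u_r}\cdot\frac{g_i}{g_r}.
$$
Then $\sum_iv_i=0$, $v_r=1$ and $h(u_i/u_r)\leq2w$.

Suppose first that there is a power $q>2c_2w$ of $p$ such that all the $v_i$ are $q$-th powers in $K$. By Lemma~\ref{lemdichotomy}(b), each $u_i/u_r$ lies in $\Gamma$. We can take $I=\{1,\dots,r\}$ and $\delta_i=u_i/u_r$.

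Otherwise there is a largest power $q$ of $p$ such that all the $v_i$ are $q$-th powers, and $q\leq2c_2w$. Write $v_i=f_i^q$. Then $\sum_if_i=0$ and $f_r=1$. By the maximality of $q$, some $f_i$ is not a $p$-th power. So there is a $j$ for which the $\partial_jf_i$ are not all zero. We apply $\partial_j$ to $\sum_if_i=0$, raise the result to the power $q$, and multiply by $u_rg_r$. Since $\partial_jf_r=0$, this gives
\begin{equation}\label{eqshorter}
\sum_{i=1}^{r-1}u_i'g_i=0,\qquad u_i'=(\partial_jf_i/f_i)^q\,u_i.
\end{equation}
By Lemma~\ref{lemdichotomy}(a),
$$
h(u_i')\leq c_1q+4w+w\leq Bw.
$$
The $u_i'$ are not all zero, so by (\ref{eqshorter}) at least two of them are nonzero. In particular this case does not occur for $r=2$, which starts the induction. Discard the zero terms of (\ref{eqshorter}). There remain $s$ terms with $2\leq s<r$. The induction hypothesis gives $I$ and $\delta_i$ with
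$$
h(\delta_i)\leq2B^{s-2}\cdot Bw\leq2B^{r-2}w.\qedhere
$$
\end{proof}

\section{Relations in modules}
Let $M$ be a charge module. Every prime in the finite set $\Ass(M)$ contains a prime number, so the preceding sections apply to it. We write $K_\fp$, $\Gamma_\fp$, $\Omega_\fp$ and $h_\fp$ for the objects attached to $\fp$. See \cite[Chapter~3]{Eis} for the facts about associated primes used below.

\begin{lemma}\label{lemchain}
There are submodules $M=M_0\supseteq M_1\supseteq\cdots\supseteq M_t=0$, primes $\fp_j\in\Ass(M)$ and $R$-linear maps $\lambda_j:M_j\to K_{\fp_j}$ such that $M_{j+1}=\ker\lambda_j$ for $0\leq j<t$.
\end{lemma}
\begin{proof}
Suppose that $M_j\neq0$ has been constructed. Let $\fp$ be minimal in the support of $M_j$. Then $\fp\in\Ass(M_j)\subseteq\Ass(M)$, and $(M_j)_\fp$ is nonzero and of finite length. By Nakayama's lemma $M_j\otimes_RK_\fp\neq0$, so there is a nonzero $R$-linear map $\lambda_j:M_j\to K_\fp$. Let $M_{j+1}$ be its kernel. The length of $(M_{j+1})_\fp$ is one less than that of $(M_j)_\fp$.

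As long as $\fp$ stays in the support it stays minimal there, and we continue with the same prime. After finitely many steps it leaves the support, and it never returns. Since $\Ass(M)$ is finite, the process ends with the zero module.
\end{proof}

\begin{lemma}\label{lemrees}
Let $M'$ be a submodule of $M$, let $\fp\in\Ass(M)$, and let $\lambda:M'\to K_\fp$ be $R$-linear. There is a constant $c_3\geq1$ such that
$$
h_\fp(\lambda(u))\leq c_3w\qquad\text{for all }w\geq1\text{ and }u\in M'\cap M(w).
$$
\end{lemma}
\begin{proof}
The graded ring $\widetilde R=\bigoplus_{w\geq0}R(w)T^w$ is generated over $\Z$ by the elements $x^aT$ with $|a|\leq1$, so it is Noetherian. The $\widetilde R$-module $\bigoplus_wM(w)T^w$ is generated by $e_1,\dots,e_m$. Therefore its submodule $\bigoplus_w(M'\cap M(w))T^w$ has finitely many homogeneous generators $z_lT^{w_l}$. It follows that every $u\in M'\cap M(w)$ can be written as
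$$
u=\sum_lP_lz_l\qquad\text{with }P_l\in R(w).
$$
Let $D_1$ be the sum of the divisors of zeros and the divisors of poles of $x_1,\dots,x_d$. Let $D_2$ be the sum of the polar divisors of the $\lambda(z_l)$. The polar divisor of $\lambda(u)=\sum_lP_l\lambda(z_l)$ is at most $wD_1+D_2$. We can take $c_3=1+\deg D_1+\deg D_2$.
\end{proof}

\begin{proposition}\label{propmodule}
There is a constant $A_0\geq1$ with the following property. If $r\geq2$, $w\geq1$ and $\ba\in\cZ_r(w)$, then there are a prime $\fp\in\Ass(M)$, a set $I\subseteq\{1,\dots,r\}$ with at least two elements, and elements $\delta_i\in\Gamma_\fp$ for $i\in I$, such that
\begin{equation}\label{eqdelta}
\sum_{i\in I}\delta_ix^{a_i}=0\ \text{ in }K_\fp,\qquad h_\fp(\delta_i)\leq A_0^rw.
\end{equation}
\end{proposition}
\begin{proof}
Choose a relation (\ref{eqrel}). In the chain of Lemma~\ref{lemchain}, let $j$ be the largest index for which $M_j$ contains all the $u_i$. Then $j<t$, and the $\lambda_j(u_i)$ are not all zero. We have
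$$
\sum_{i=1}^r\lambda_j(u_i)\,x^{a_i}=0
$$
in $K_{\fp_j}$. By Lemma~\ref{lemrees}, the coefficients have height at most $c_3w$. Discard the zero terms and apply Proposition~\ref{propfield}. This gives the required relation, with heights at most $2B^{r-2}c_3w$. It suffices to take $A_0$ larger than $B$ and $2c_3$ for each of the finitely many values of $j$.
\end{proof}

The next lemma leads back from the fields to the module.

\begin{lemma}\label{lemlift}
There is an integer $w_0$ with the following property. Let $\fp\in\Ass(M)$ and $b_1,\dots,b_r\in\Z^d$. Suppose that
$$
\sum_{i\in I}\rho_ix^{b_i}=0\ \text{ in }K_\fp
$$
for some nonempty $I\subseteq\{1,\dots,r\}$ and some $\rho_i\in\Omega_\fp$. Then $(b_1,\dots,b_r)\in\cZ_r(w_0)$.
\end{lemma}
\begin{proof}
For each $\fp\in\Ass(M)$ choose an injective $R$-linear map $\iota_\fp:R/\fp\to M$. Choose also a nonzero $\Delta_\fp\in R/\fp$ with $\Delta_\fp\Omega_\fp\subseteq R/\fp$. The finitely many elements $\iota_\fp(\Delta_\fp\rho)$ with $\rho\in\Omega_\fp$ are nonzero, and they all lie in $M(w_0)$ for some $w_0$. Take $u_i=\iota_\fp(\Delta_\fp\rho_i)$ for $i\in I$, and $u_i=0$ otherwise. Then $\sum_ix^{b_i}u_i=0$.
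\end{proof}

\section{Proof of the main results}
\begin{proof}[Proof of Theorem~\ref{thmmain}]
Let $\ba\in\cZ_r(w)$, and take $\fp$, $I$ and $\delta_i$ as in Proposition~\ref{propmodule}. For $i\in I$, Lemma~\ref{lemgamma}(a) gives $\delta_i=\rho_ix^{b_i}$ with $\rho_i\in\Omega_\fp$ and
$$
|b_i|\leq c_0(1+A_0^rw)\leq2c_0A_0^rw.
$$
Put $b_i=0$ for $i\notin I$. By (\ref{eqdelta}) and Lemma~\ref{lemlift}, the point $(a_1+b_1,\dots,a_r+b_r)$ lies in $\cZ_r(w_0)$. Since $\Ass(M)$ is finite, one constant $A$ works for all $r$ and $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmixing}]
Suppose that $M$ is mixing of order $r$. By (\ref{eqmonotone}) it is mixing of every order $s$ with $2\leq s\leq r$. If an associated prime contained $x^a-1$ with $a\neq0$, there would be a nonzero $u\in M$ with $x^{na}u-u=0$ for all $n$. This contradicts mixing of order $2$. By Lemma~\ref{lemgamma}(b) there is therefore a $\kappa>0$ such that
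\begin{equation}\label{eqkappa}
h_\fp(x^a)\geq\kappa|a|\qquad\text{for all }a\in\Z^d\text{ and }\fp\in\Ass(M).
\end{equation}

Let $\ba\in\cZ_r(w)$, and take $\fp$, $I$ and $\delta_i$ as in Proposition~\ref{propmodule}. Let $p$ be the characteristic of $K_\fp$, write $h=h_\fp$, and put $\gamma_i=\delta_ix^{a_i}\in\Gamma_\fp$. We claim that $h(\gamma_i/\gamma_j)=0$ for some distinct $i,j\in I$.

Suppose not. For $n\geq0$ write $\gamma_i^{p^n}=\rho_{i,n}x^{b_{i,n}}$ with $\rho_{i,n}\in\Omega_\fp$. Raising (\ref{eqdelta}) to the power $p^n$ and applying Lemma~\ref{lemlift}, we find that
$$
(b_{i,n})_{i\in I}\in\cZ_{|I|}(w_0).
$$
On the other hand, for distinct $i,j\in I$ we have
$$
h(x^{b_{i,n}-b_{j,n}})\geq p^nh(\gamma_i/\gamma_j)-2\max_{\rho\in\Omega_\fp}h(\rho),
$$
which tends to infinity with $n$. So $|b_{i,n}-b_{j,n}|$ tends to infinity for every pair, and $g_{|I|}(w_0)=\infty$. This contradicts mixing of order $|I|$, and proves the claim.

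For such a pair $i,j$ we have $x^{a_i-a_j}=(\gamma_i/\gamma_j)(\delta_j/\delta_i)$. Hence
\begin{equation}\label{eqfinal}
\kappa|a_i-a_j|\leq h(x^{a_i-a_j})\leq h(\delta_i)+h(\delta_j)\leq2A_0^rw.
\end{equation}
So $g_r(w)\leq A^rw$ with $A=A_0\max(1,2/\kappa)$.

It remains to check that $A$ is computable. Associated primes, kernels and saturations of finitely presented modules over finitely generated rings can be computed with Gr\"obner bases (see \cite{GTZ} and \cite[Chapter~15]{Eis}). Together with linear algebra over the fields $K_\fp$, this gives the chain of Lemma~\ref{lemchain}. To find the generators in Lemma~\ref{lemrees}, take generators of the preimage of $M'$ in $R^m$ and multiply them by powers of $T$ so that they lie in $\widetilde R^m$. Saturate the submodule they generate with respect to $T$, and map the result to $\bigoplus_wM(w)T^w$.

The normalization $V$ is computable \cite{deJong}, and so are the divisor of a given function and the degrees of its components. From these data we get $S$, $L$, $E$, $c_1$, $c_2$ and $c_3$, and hence $A_0$. If some $L$ has rank less than $d$, then $M$ is not mixing of any order and any $A$ will do. Otherwise a rational left inverse of each matrix $(v_D(x_i))_{D\in S,\,1\leq i\leq d}$ gives a value for $\kappa$.
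\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmstrings}]
Clearly (a) implies (b). If $x^au=u$ with $u\neq0$ and $a\neq0$, then $x^{na}u-u=0$ for all $n$. So (b) implies (c). An associated prime is the annihilator of a nonzero element, so (c) implies (d).

Assume (d). Then (\ref{eqkappa}) holds by Lemma~\ref{lemgamma}(b). For $(a_1,a_2)\in\cZ_2(w)$, Proposition~\ref{propmodule} gives $x^{a_1-a_2}=-\delta_2/\delta_1$. So (\ref{eqfinal}) holds with $r=2$. This proves (a), with the computable constant $C=2A_0^2/\kappa$.

Finally, by Lemma~\ref{lemgamma}(b), condition (d) holds if and only if the integer matrix $(v_D(x_i))$ has rank $d$ for every associated prime. We have seen that these matrices can be computed.
\end{proof}

Theorem~\ref{thmmixing} bounds the smallest distance between the clusters of a relation. For indecomposable relations it also bounds the largest one. For a field, the following statement is a counterpart of the bound of Brownawell and Masser in characteristic $0$ \cite{BM}.

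\begin{corollary}
Suppose that $M$ is mixing of order $r$, and let $A$ be as in Theorem~\ref{thmmixing}, rounded up to an integer. Suppose that (\ref{eqrel}) holds with $u_i\in M(w)$, where $w\geq1$, and that no nonempty proper subsum vanishes. Then $|a_i-a_j|\leq C_rw$ for all $i,j$, where
$$
C_r=\prod_{s=2}^r(A^s+1)-1.
$$
\end{corollary}
\begin{proof}
For $r=2$ this is Theorem~\ref{thmmixing}. Let $r>2$. By that theorem we may assume that $|a_r-a_{r-1}|\leq A^rw$. Replace the last two terms by the single term
$$
x^{a_{r-1}}(u_{r-1}+x^{a_r-a_{r-1}}u_r).
$$
This gives a relation among $r-1$ clusters of width $(A^r+1)w$ in which no nonempty proper subsum vanishes. By induction, all distances in the original relation are at most $C_{r-1}(A^r+1)w+A^rw=C_rw$.
\end{proof}

\section{Stabilizer codes and group shifts}\label{secappl}
Put $Q_w=\{a\in\Z^d\mid|a|\leq w\}$.

Consider a translation-invariant Pauli stabilizer code on the infinite lattice $\Z^d$, with $l$ qudits of dimension $n$ and $m$ stabilizer generators per site. Up to phases, the Pauli operators of finite support form the module $(R/nR)^{2l}$. Taking syndromes is an $R$-linear map
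$$
\epsilon:(R/nR)^{2l}\to(R/nR)^m,
$$
whose matrix is read off from the generators \cite{Haah2}. A finite configuration of defects is {\it neutral\/} if it lies in the image of $\epsilon$. Let $M$ be the cokernel of $\epsilon$, with its standard generators. If $M=0$, then every configuration is neutral and there is nothing to decide, so we assume that $M\neq0$.

A {\it string segment\/} is a Pauli operator of finite support whose syndrome is contained in two disjoint cubes $a_1+Q_w$ and $a_2+Q_w$. It is {\it nontrivial\/} if the part of the syndrome in one of the cubes is not neutral. The rule of \cite{BH} asks for a bound on the aspect ratio of nontrivial segments, that is, on the distance between the cubes divided by their size. For disjoint cubes, a nontrivial segment exists exactly when $(a_1,a_2)\in\cZ_2(w)$. So the code obeys this rule if and only if $M$ obeys the no-strings rule as defined in the introduction. Theorem~\ref{thmstrings} decides this, for every $d$ and every $n$.

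Now let $X\neq0$ be a closed shift-invariant subgroup of $F^{\Z^d}$, where $F$ is a finite abelian group. Let $\sigma$ be the shift and let $\mu$ be the Haar probability measure on $X$. The character group $M$ of $X$ is a charge module, generated by the characters of the coordinate at the origin. The group $x^aM(w)$ is the character group of the projection $X|_{a+Q_w}$. The restrictions of a random point of $X$ to the cubes $a_i+Q_w$ are independent if and only if the map
$$
X\to\prod_{i=1}^rX|_{a_i+Q_w}
$$
is surjective. By duality, this happens if and only if $\ba\notin\cZ_r(w)$.

Fix $0<\theta<1$. For $f:X\to{\mathbb C}$, let $\|f\|_\theta$ be the least $N$ such that $|f|\leq N$ and such that $|f(\xi)-f(\eta)|\leq N\theta^w$ whenever $\xi$ and $\eta$ agree on $Q_w$. The H\"older functions are those for which $\|f\|_\theta$ is finite for some $\theta$. The following proposition contains Corollary~\ref{corexp}.

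\begin{proposition}\label{propcorr}
Let $w_0$ be as in Theorem~\ref{thmmain}, and let $A$ be large enough for Theorems~\ref{thmmixing} and~\ref{thmmain}. Let $\ba\in(\Z^d)^r$, and let $\tau$ be the distance from $\ba$ to $\cZ_r(w_0)$. Then
$$
\Big|\int\prod_{i=1}^rf_i\circ\sigma^{a_i}\,d\mu-\prod_{i=1}^r\int f_i\,d\mu\Big|
\leq2r\,\theta^{\tau/A^r-1}\prod_{i=1}^r\|f_i\|_\theta.
$$
If $X$ is mixing of order $r$, the same bound holds with $\tau=\gap(\ba)$.
\end{proposition}
\begin{proof}
We may assume that all the norms are $1$. The left side is then at most $2$, so the bound is trivial if $\tau\leq A^r$. Otherwise let $w\geq1$ be the largest integer with $A^rw<\tau$. Then $w\geq\tau/A^r-1$. By Theorem~\ref{thmmain} in the first case and Theorem~\ref{thmmixing} in the second, $\ba\notin\cZ_r(w)$.

Let $f_i'$ be the conditional expectation of $f_i$ given the coordinates in $Q_w$. Then $|f_i'|\leq1$, $|f_i-f_i'|\leq\theta^w$ and $\int f_i'\,d\mu=\int f_i\,d\mu$. The functions $f_i'\circ\sigma^{a_i}$ are independent, so the left side vanishes when each $f_i$ is replaced by $f_i'$. This replacement changes it by at most $r\theta^w$.
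\end{proof}

\section{Open problems}
{\bf The number of clusters.} Each shortening in Proposition~\ref{propfield} may multiply the height by a constant, and this is the source of the factor $A^r$. We do not know whether that factor can be replaced by a polynomial in $r$ in Theorems~\ref{thmmixing} and~\ref{thmmain}.

{\bf The best aspect ratio.} If $M$ is mixing of order $r$, then $g_r(w)/w$ lies between $2$ and $A^r$. Our algorithm gives only an upper bound. Does this ratio converge as $w\to\infty$? If it does, is the limit rational, and can it be computed?

{\bf Nonabelian group shifts.} Independence of the restrictions to $r$ cubes makes sense for a closed shift-invariant subgroup of $F^{\Z^d}$ with $F$ any finite group. Does mixing of order $r$ still imply independence for cubes of width $w$ whose mutual distances exceed a constant times $w$?

\begin{thebibliography}{99}
\bibitem{AB} B.~Adamczewski and J.~P.~Bell, {\it On vanishing coefficients of algebraic power series over fields of positive characteristic}, Invent. Math. {\bf 187} (2012), 343--393.
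\bibitem{BV} T.~B\'enard and P.~P.~Varj\'u, {\it Exponential multiple mixing for commuting automorphisms of a nilmanifold}, Ergodic Theory Dynam. Systems {\bf 44} (2024).
\bibitem{BH} S.~Bravyi and J.~Haah, {\it Energy landscape of 3D spin Hamiltonians with topological order}, Phys. Rev. Lett. {\bf 107} (2011), 150504.
\bibitem{BM} W.~D.~Brownawell and D.~W.~Masser, {\it Vanishing sums in function fields}, Math. Proc. Cambridge Philos. Soc. {\bf 100} (1986), 427--434.
\bibitem{DM1} H.~Derksen and D.~Masser, {\it Linear equations over multiplicative groups, recurrences, and mixing I}, Proc. London Math. Soc. {\bf 104} (2012), 1045--1083.
\bibitem{DM3} H.~Derksen and D.~Masser, {\it Linear equations over multiplicative groups, recurrences, and mixing III}, Ergodic Theory Dynam. Systems {\bf 38} (2018), 2625--2643.
\bibitem{DS} R.~Dong and D.~Shafrir, {\it Skolem-Mahler-Lech in rings of positive characteristic: a shorter proof and a multi-dimensional generalization}, arXiv:2609.03127.
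\bibitem{DKCW} A.~Dua, I.~H.~Kim, M.~Cheng and D.~J.~Williamson, {\it Sorting topological stabilizer models in three dimensions}, Phys. Rev. B {\bf 100} (2019), 155137.
\bibitem{Eis} D.~Eisenbud, {\it Commutative Algebra with a View Toward Algebraic Geometry}, Graduate Texts in Mathematics 150, Springer, 1995.
\bibitem{GTZ} P.~Gianni, B.~Trager and G.~Zacharias, {\it Gr\"obner bases and primary decomposition of polynomial ideals}, J. Symbolic Comput. {\bf 6} (1988), 149--167.
\bibitem{Haah1} J.~Haah, {\it Local stabilizer codes in three dimensions without string logical operators}, Phys. Rev. A {\bf 83} (2011), 042330.
\bibitem{Haah2} J.~Haah, {\it Commuting Pauli Hamiltonians as maps between free modules}, Comm. Math. Phys. {\bf 324} (2013), 351--399.
\bibitem{deJong} T.~de~Jong, {\it An algorithm for computing the integral closure}, J. Symbolic Comput. {\bf 26} (1998), 273--277.
\bibitem{Kim} I.~H.~Kim, {\it 3D local qupit quantum code without string logical operator}, arXiv:1202.0052.
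\bibitem{Led} F.~Ledrappier, {\it Un champ markovien peut \^etre d'entropie nulle et m\'elangeant}, C. R. Acad. Sci. Paris S\'er. A {\bf 287} (1978), 561--563.
\bibitem{Masser} D.~Masser, {\it Mixing and linear equations over groups in positive characteristic}, Israel J. Math. {\bf 142} (2004), 189--204.
\bibitem{MW} R.~Miles and T.~Ward, {\it A directional uniformity of periodic point distribution and mixing}, Discrete Contin. Dyn. Syst. {\bf 30} (2011), 1181--1189.
\bibitem{Schmidt} K.~Schmidt, {\it Dynamical Systems of Algebraic Origin}, Progress in Mathematics 128, Birkh\"auser, 1995.
\bibitem{Voloch} J.~F.~Voloch, {\it The equation $ax+by=1$ in characteristic $p$}, J. Number Theory {\bf 73} (1998), 195--200.
\bibitem{Yoshida} B.~Yoshida, {\it Exotic topological order in fractal spin liquids}, Phys. Rev. B {\bf 88} (2013), 125122.
\end{thebibliography}
\end{document}
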